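\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\aA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathscr P}
\newcommand{\cL}{\mathscr L}
\newcommand{\cK}{\mathscr K}
\newcommand{\cR}{\mathscr R}
\newcommand{\Dens}{\mathfrak S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
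\newcommand{\bX}{\mathbf X}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Optimal convexity for quantum Markov semigroups]
{Gradient flow with optimal convexity for quantum Markov semigroups with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every ergodic quantum Markov semigroup with BKM detailed balance on a finite-dimensional $C^*$-algebra is gradient flow for the relative entropy in a Riemannian metric for which the entropy is geodesically semiconvex. The supremum of the attainable convexity constants is half the best exponent in the decay inequality for the entropy production. We then turn to the transport metric of Carlen and Maas, defined under GNS detailed balance. Without any intertwining hypothesis, the semigroup contracts this metric at the rate of the spectral gap, up to a constant factor. The factor cannot be removed: already on $\cM_4(\C)$, the entropy may fail to be $\lambda$-convex for every real $\lambda$. When ancillas are allowed, we find an algebraic condition on the jump operators that is necessary and sufficient for the Lipschitz constant of the semigroup to be continuous at time zero.
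\end{abstract}

\maketitle

\centerline{Keywords: quantum Markov semigroup, entropy, gradient flow, geodesic convexity.}

\section{Introduction}

Let $\cP_t=e^{t\cL}$ be an ergodic quantum Markov semigroup (QMS) on a finite-dimensional $C^*$-algebra $\aA$, with a faithful invariant state $\sigma$. The dual semigroup $\cP_t^\dagger$ acts on the manifold $\Dens_+$ of faithful states. It decreases the relative entropy $F$ at a rate given by the entropy production $I$, where
\[
F(\rho)=D(\rho\|\sigma)=\tr[\rho(\log\rho-\log\sigma)]\ ,\qquad
I(\rho)=-\tr[(\cL^\dagger\rho)(\log\rho-\log\sigma)]\ .
\]

Carlen and Maas \cite{CM17} proved that if $\cL$ satisfies detailed balance for the GNS inner product, then $\cP_t^\dagger$ is gradient flow for $F$ in a non-commutative transport metric $g_\cL$; see also Mittnenzweig and Mielke \cite{MM17}. Under the further hypothesis of an intertwining relation, they proved that $F$ is geodesically $\lambda$-convex for $g_\cL$, so that the flow contracts distances by the factor $e^{-\lambda t}$.

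Both parts of this work have been extended. Detailed balance for the BKM inner product, a weaker condition, is necessary for the flow to be gradient flow for $F$ in some metric \cite{CM20}. Brooks and Maas \cite{BM} proved that it is also sufficient, with no assertion about convexity. Convexity for $g_\cL$ has been established for particular classes of generators, mostly by refinements of the intertwining method \cite{CM20,DR20,LJL,WZ21,MWZ,JWW}. Exponential decay of $F$ itself is now known in great generality by arguments that do not use convexity \cite{GR22,GJLL,GG26}. For classical reversible chains on finite sets, Mielke \cite{Mi13} showed that the entropy is always $\lambda$-convex for some $\lambda\in\R$. We have found no general result of this kind, positive or negative, in the quantum setting.

Our main result, Theorem~\ref{main}, provides gradient flow and convexity together, under the necessary hypothesis of BKM detailed balance and with the optimal constant. Let $\lambda_*$ be the largest $\lambda$ such that
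\begin{equation}\label{BE}
I(\cP_t^\dagger\rho)\le e^{-2\lambda t}I(\rho)\qquad\text{for all }\rho\in\Dens_+,\ t\ge0\ .
\end{equation}
This is the constant of the Bakry--\'Emery method \cite{BE85,CDP}, and it is not assumed to be positive. Geodesic $\lambda$-convexity in any gradient flow metric implies \eqref{BE}. We prove that $\lambda_*>-\infty$, and that for every $\lambda<\lambda_*$ there is a gradient flow metric in which $F$ is geodesically $\lambda$-convex. The finiteness of $\lambda_*$ comes from Theorem~\ref{semiconcave}: along any Lindblad evolution, the second derivative of the von Neumann entropy is bounded above, uniformly in the state.

One would like to take this metric to be $g_\cL$ when the latter is defined. The rest of the paper examines how far this is possible. Let $\lambda_1$ be the spectral gap, and let $d_\cL$ be the distance associated to $g_\cL$. Theorem~\ref{contraction} shows that GNS detailed balance alone implies
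\begin{equation}\label{introcontr}
d_\cL(\cP_t^\dagger\rho,\cP_t^\dagger\rho')\le Ce^{-\lambda_1t}\,d_\cL(\rho,\rho')\qquad\text{for all }t\ge0\ .
\end{equation}
The exponent is optimal, and the underlying gradient estimate is uniform over ancillas. However, the best constant in \eqref{introcontr} need not tend to $1$ as $t\to0$. When it does not, $F$ is not $\lambda$-convex for any $\lambda\in\R$, so that \emph{the quantum analog of Mielke's theorem is false for $g_\cL$}. This happens for an explicit generator on $\cM_4(\C)$. It also happens for almost every generator on $\cM_n(\C)$ with $d\geq2$ self-adjoint jump operators, provided $n>d^2$ (Theorem~\ref{generic}). With ancillas, Theorem~\ref{dichotomy} identifies exactly the generators for which this jump at $t=0$ occurs. It also gives a sufficient condition for semiconvexity that covers Mielke's theorem and all qubit semigroups.

This behavior has a classical model. On the Heisenberg group, a gradient estimate holds with a constant larger than $1$ \cite{DM05}, and hence so does a Wasserstein estimate like \eqref{introcontr} without exponential decay \cite{Ku10}, while the entropy is not semiconvex \cite{Ju09}. That picture guided us, but our proofs are algebraic and do not use these results.

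Some questions are left open. The metric of Theorem~\ref{main} is not given by an explicit convex action, and we make no claim at the endpoint $\lambda=\lambda_*$. For semiconvexity in $g_\cL$ itself, our necessary condition and our sufficient condition do not coincide; in the cases between them, we prove the corresponding gradient estimate up to a logarithm.

\subsection{Preliminary definitions and notation}

We regard $\aA$ as a unital $*$-subalgebra of $\cM_n(\C)$ of dimension at least $2$, and states as density matrices in $\aA$. A dagger denotes the Hilbert--Schmidt adjoint. Inner products are linear in the second variable. The letter $C$ denotes a finite constant that depends only on the generator and may change from line to line.

A QMS is \emph{ergodic} if the null space of $\cL$ is $\C\one$. It satisfies \emph{GNS detailed balance} if $\cL$ is self-adjoint for $\tr[\sigma A^*B]$, and \emph{BKM detailed balance} if $\cL$ is self-adjoint for $\int_0^1\tr[\sigma^{1-s}A^*\sigma^sB]\,\dd s$. The former implies the latter \cite[Section 2]{CM17}. In either case, $\lambda_1$ is the least non-zero eigenvalue of $-\cL$; we assume $\cL\neq0$.

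The logarithmic mean $\Lambda(a,b)=\int_0^1a^sb^{1-s}\,\dd s$ satisfies $\Lambda(a,b)\ge\sqrt{ab}$. For $a<b$ and $x=\log(b/a)$ it equals $b(1-e^{-x})/x$, so that
\begin{equation}\label{logmean}
\frac{b}{1+x}\le\Lambda(a,b)\le\min\Big\{\frac bx\,,\frac{2b}{1+x}\Big\}\ .
\end{equation}

\section{The second derivative of the entropy}

No form of detailed balance is needed in this section. By the theorem of Christensen and Evans \cite{CE79}, the generator of a QMS on $\aA$ has the form $\cL A=\Theta(A)+K^*A+AK$, with $K\in\aA$ and $\Theta:\aA\to\aA$ completely positive. Composing $\Theta^\dagger$ with the trace-preserving conditional expectation onto $\aA$, we obtain matrices $W_i$ such that on $\aA$,
\[
\cL^\dagger\rho=\Psi\rho+K\rho+\rho K^*\ ,\qquad \Psi\rho=\sum_iW_i\rho W_i^*\ .
\]

\begin{thm}\label{semiconcave}
Let $S(\rho)=-\tr[\rho\log\rho]$. For every QMS on $\aA$ there is a constant $C$ such that
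\[
\frac{\dd^2}{\dd t^2}\Big|_{t=0}S(\cP_t^\dagger\rho)\le C\qquad\text{for all }\rho\in\Dens_+\ .
\]
\end{thm}

\begin{proof}
Work in an orthonormal basis $\{e_a\}$ of eigenvectors of $\rho$, with eigenvalues $p_a$. Put $h=-\log\rho$, $h_a=-\log p_a\ge0$, and
$(u,u')=\sum_{a,b}\overline{u_{ab}}\,u'_{ab}/\Lambda(p_a,p_b)$.
Let $\xi=\Psi\rho\geq0$ and $J=K\rho+\rho K^*$. The second derivative in question is
\begin{equation}\label{Spp}
\tr[h\ddot\rho]-(\xi,\xi)-2(J,\xi)-(J,J)\ ,
\end{equation}
where
\[
\ddot\rho=\Psi\xi+(K\xi+\xi K^*)+\Psi J+(K^2\rho+\rho K^{*2})+2K\rho K^*\ .
\]
Write $Z=(\xi,\xi)$. Then $\xi_{aa}\le\sqrt{p_aZ}$, and since $0\le\xi\le C\one$,
\begin{equation}\label{xi}
|\xi_{ab}|\le C\big(Z\min\{p_a,p_b\}\big)^{1/4}\ .
\end{equation}
We use repeatedly that $p_a^\theta h_a$ is bounded for each $\theta>0$.

By \eqref{xi}, $\tr[h(K\xi+\xi K^*)]\le CZ^{1/4}$. The Schwarz inequality gives
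\[
(\Psi J)_{aa}=2\Re\sum_i\ip{\rho^{1/2}K^*W_i^*e_a,\rho^{1/2}W_i^*e_a}\le C\sqrt{\xi_{aa}}\ ,
\]
so that $\tr[h\Psi J]\le CZ^{1/4}$. Since $|J_{ab}|\le C\max\{p_a,p_b\}$, \eqref{logmean} and \eqref{xi} yield
\[
|(J,\xi)|\le C\sum_{a,b}(1+|h_a-h_b|)\,|\xi_{ab}|\le CZ^{1/4}\ .
\]
Also $\tr[h(K^2\rho+\rho K^{*2})]\le C$, because $\rho h$ is bounded.

Next, for $0<\delta\le1$, let $\Pi$ be the spectral projection of $\rho$ for $(0,\delta]$. Then
\[
\xi\le2\Pi\xi\Pi+2\Pi^\perp\xi\Pi^\perp\le C\sqrt{\delta Z}\,\one+C\rho/\delta\ .
\]
Applying $\Psi$, we get $(\Psi\xi)_{aa}\le C\sqrt Z(\sqrt\delta+\sqrt{p_a}/\delta)$. The choice $\delta=p_a^{1/3}$ gives $(\Psi\xi)_{aa}\le C\sqrt Z\,p_a^{1/6}$, and hence $\tr[h\Psi\xi]\le C\sqrt Z$.

The two remaining terms may be large, but they compensate one another. If $p_a<p_b$, then $|J_{ab}|^2\ge|K_{ab}|^2p_b^2-Cp_ap_b$. By \eqref{logmean} and $\Lambda(p_a,p_b)\ge\sqrt{p_ap_b}$,
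\[
(J,J)\ge2\sum_{p_a<p_b}|K_{ab}|^2p_b(h_a-h_b)-C\ .
\]
On the other hand, $2\tr[hK\rho K^*]=2\sum_{a,b}|K_{ab}|^2p_bh_a$. We have $p_bh_b\le1$ always, and $p_bh_a\le1$ when $p_a\ge p_b$. Therefore $2\tr[hK\rho K^*]-(J,J)\le C$.

Altogether, \eqref{Spp} is at most $C(1+Z^{1/4}+Z^{1/2})-Z$, which is bounded above.
\end{proof}

\section{Riemannian metrics with optimal convexity}

In this section $\cP_t$ is ergodic, with invariant state $\sigma\in\Dens_+$. Let $Y$ be the vector field $Y(\rho)=\cL^\dagger\rho$ on $\Dens_+$, so that $I=-YF$.

\begin{defi}
A \emph{gradient flow metric} is a smooth Riemannian metric $g$ on $\Dens_+$ such that $g(Y,\cdot)=-\dd F$. The entropy is \emph{geodesically $\lambda$-convex} for $g$ if $\Hess_gF\ge\lambda g$ on $\Dens_+$, and \emph{semiconvex} if this holds for some $\lambda\in\R$.
\end{defi}

We shall use the theorem, due to Carlen and Maas \cite[Theorem 2.9]{CM20} in one direction and to Brooks and Maas \cite{BM} in the other, that a gradient flow metric exists if and only if BKM detailed balance holds.

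For a gradient flow metric we have $g(Y,Y)=I$ and $\Hess_gF=-\frac12\Lie_Yg$. In particular $I>0$ away from $\sigma$, and the constant in \eqref{BE} is
\[
\lambda_*=\inf_{\rho\ne\sigma}\frac{-YI(\rho)}{2I(\rho)}\ .
\]

\begin{lm}\label{finite}
Let $g_0$ be a gradient flow metric. Then $\Hess_{g_0}F\ge\lambda_1g_0$ at $\sigma$, and $-\infty<\lambda_*\le\lambda_1$.
\end{lm}

\begin{proof}
Let $H$ be the Hessian of $F$ at its critical point $\sigma$. It is a positive definite form on the traceless self-adjoint elements of $\aA$. Differentiating $g_0(Y,\cdot)=-\dd F$ at $\sigma$ gives $g_0(-\cL^\dagger u,u')=H(u,u')$. Thus $-\cL^\dagger$ is symmetric and positive definite on this space for both $H$ and $g_0(\sigma)$. Its least eigenvalue is $\lambda_1$, and the first assertion follows. Moreover,
\[
I(\sigma+u)=H(-\cL^\dagger u,u)+O(\|u\|^3)\ ,\qquad
-YI(\sigma+u)=2H(\cL^\dagger u,\cL^\dagger u)+O(\|u\|^3)\ .
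\]
Hence $-YI/(2I)$ has lower limit $\lambda_1$ at $\sigma$, and it is bounded below on a small closed ball around $\sigma$.

The function $I$ is convex \cite{Sp78} and vanishes at $\sigma$. Outside the ball it is therefore at least its minimum on the bounding sphere, which is positive. Finally, $F(\rho)=-S(\rho)-\tr[\rho\log\sigma]$, so Theorem~\ref{semiconcave} gives $-YI=Y^2F\ge-C$ on all of $\Dens_+$.
\end{proof}

The equation $g(Y,\cdot)=-\dd F$ leaves $g$ free in the directions transversal to the flow, as was noticed in \cite{BCF}. We use this freedom to enlarge transversal lengths by a factor that decreases quickly along the flow.

\begin{thm}\label{main}
Let $\cP_t$ be an ergodic QMS on $\aA$ with invariant state $\sigma\in\Dens_+$. The following are equivalent:

\smallskip
\noindent{\it (1)} $\cP_t$ satisfies BKM detailed balance.

\smallskip
\noindent{\it (2)} $\cP_t^\dagger$ is gradient flow for $D(\cdot\|\sigma)$ in a smooth Riemannian metric on $\Dens_+$ for which $D(\cdot\|\sigma)$ is geodesically semiconvex.

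\smallskip
\noindent In this case $\lambda_*$ is finite, and it is the supremum of the attainable convexity constants. More precisely, no gradient flow metric makes the entropy $\lambda$-convex with $\lambda>\lambda_*$. For every $\lambda<\lambda_*$ and every gradient flow metric $g_0$, there is a gradient flow metric $g\ge g_0$, equal to $g_0$ near $\sigma$, for which the entropy is geodesically $\lambda$-convex.
\end{thm}

\begin{proof}
By the theorem quoted above, {\it (2)} implies {\it (1)}, and {\it (1)} provides a gradient flow metric $g_0$. By Lemma~\ref{finite}, it suffices to prove the last two assertions. For a symmetric $2$-tensor $k$, put
\[
Q(k)=-\Lie_Yk-2\lambda k\ .
\]
For a gradient flow metric $g$, $\lambda$-convexity means $Q(g)\ge0$, and
\begin{equation}\label{YY}
Q(g)(Y,Y)=-YI-2\lambda I\ .
\end{equation}
Hence $\lambda$-convexity forces $\lambda\le\lambda_*$.

Now fix $\lambda<\lambda_*$. On $\Dens_+\setminus\{\sigma\}$ define
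\[
k=g_0-I^{-1}\,\dd F\otimes\dd F\ .
\]
This tensor is positive semidefinite, with kernel $\R Y$. Since $k(Y,\cdot)=0$ identically, also $Q(k)(Y,\cdot)=0$. By \eqref{YY}, $Q(g_0)(Y,Y)>0$. Consider a local frame whose first element is $Y$. In it, $k$ and $Q(k)$ have vanishing first row and column, the remaining block of $k$ is positive definite, and $Q(g_0)$ has a positive first diagonal entry. Taking a Schur complement, we see that
\begin{equation}\label{m}
Q(g_0)+mk\ge0\qquad\text{and}\qquad Q(k)+mk\ge0
\end{equation}
hold locally for all large constants $m$. A partition of unity gives a smooth function $m\ge1$ on $\Dens_+\setminus\{\sigma\}$ that satisfies \eqref{m}.

Since $\lambda<\lambda_1$, Lemma~\ref{finite} provides $\delta>0$ such that $\{F\le2\delta\}$ is a compact subset of $\Dens_+$ on which $Q(g_0)\ge0$. Increasing $m$, we may assume that it equals a constant $m_0$ on the shell $\{\delta\le F\le3\delta/2\}$. Let $i_0>0$ be the minimum of $I$ on this shell, and let $\eps=\min\{\delta/2,i_0/m_0\}$. Choose a smooth non-decreasing function $\chi$ that equals $0$ on $(-\infty,\delta]$ and $1$ on $[\delta+\eps,\infty)$. Define
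\[
w=\chi(F)\,m\ ,\qquad
\varphi(\rho)=\int_0^\infty w(\cP_t^\dagger\rho)\,\dd t\ ,\qquad
g=g_0+(e^\varphi-1)\,k\ .
\]
Since $\cP_t^\dagger\rho\to\sigma$ uniformly in $\rho$, the integrand vanishes for all $t$ beyond a fixed time. Thus $\varphi$ is smooth and non-negative, it vanishes on $\{F\le\delta\}$, and $Y\varphi=-w$. It follows that $g\ge g_0$ is a smooth gradient flow metric that equals $g_0$ on $\{F\le\delta\}$. Away from $\sigma$,
\[
Q(g)=Q(g_0)+(e^\varphi-1)\,Q(k)+e^\varphi w\,k\ .
\]

We check that $Q(g)\geq 0$ in three regions. On $\{F\le\delta\}$ we have $Q(g)=Q(g_0)\ge0$. On $\{F\ge\delta+\eps\}$ we have $w=m$, and \eqref{m} gives
\[
Q(g)\ge\big(-m-(e^\varphi-1)m+e^\varphi m\big)k=0\ .
\]
Finally, a trajectory that starts in $\{\delta<F<\delta+\eps\}$ reaches $\{F\le\delta\}$ within time $\eps/i_0\le1/m_0$, and $w$ does not increase along it. Hence $m_0\varphi\le w$ in this region. Using $Q(g_0)\ge0$ and $e^\varphi-1\le\varphi e^\varphi$, we obtain
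$Q(g)\ge e^\varphi(w-m_0\varphi)k\ge0$.
\end{proof}

\section{Contraction without intertwining relations}\label{sec:contr}

From now on, $\cP_t$ is a QMS on $\cM_n(\C)$ with GNS detailed balance. It need not be ergodic. By \cite[Theorem 3.1]{CM17},
\begin{equation}\label{gen}
\cL A=\sum_{j\in\cJ}\gamma_j\big(V_j^*[A,V_j]+[V_j^*,A]V_j\big)\ ,\qquad\gamma_j=e^{-\omega_j/2}\ ,
\end{equation}
where the $V_j$ are traceless and linearly independent, and $\sigma V_j\sigma^{-1}=e^{-\omega_j}V_j$. There is an involution $j\mapsto j'$ with $V_{j'}=V_j^*$ and $\gamma_{j'}=\gamma_j^{-1}$. With $B_j=\sqrt{2\gamma_j}\,V_j$, we have
\[
\cL A=\Phi(A)-GA-AG\ ,\qquad\Phi(A)=\sum_jB_j^*AB_j\ ,\qquad G=\sum_j\gamma_jV_j^*V_j\ .
\]
Let $\cS^m$ be the span of $\one$ and the products of at most $m$ of the $V_j$, and put $\cS=\cS^1$. These spaces are closed under adjoints. There is an $N$ such that for $m\ge N$ they all equal the algebra $\cN$ generated by $\cS$.

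We also let these operators act on $\cM_n(\C)\otimes\cM_r(\C)$, replacing $V_j$ by $V_j\otimes\one$ without changing the notation. The constants in our upper bounds never depend on $r$.

\subsection{The transport metric}

A \emph{vector field} is a family $\bX=(X_j)_{j\in\cJ}$ of matrices. The gradient $\nabla A$ has components $\partial_jA=[V_j,A]$. Linear maps on matrices act on vector fields componentwise. For $\rho>0$, not necessarily of unit trace, put
\[
(\sL_\rho\bX)_j=\gamma_j^{-1}\rho X_j\ ,\qquad(\sR_\rho\bX)_j=\gamma_jX_j\rho\ ,\qquad
\ip{\bX,\bX'}_\rho=\ip{\bX,\Lambda(\sL_\rho,\sR_\rho)\bX'}\ ,
\]
where the last inner product is the Hilbert--Schmidt one. In the ergodic case, $g_\cL$ is, up to normalization of the trace, the metric whose dual norm at $\rho$ is $A\mapsto\|\nabla A\|_\rho$. It is a gradient flow metric \cite[Theorem 7.6]{CM17}.

\begin{defi}
For $t\geq0$, let
\[
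\Lip_r(t)=\sup\frac{\|\nabla\cP_tA\|_\rho}{\|\nabla A\|_{\cP_t^\dagger\rho}}\ ,\qquad
\Lip_{\rm cb}(t)=\sup_{r\ge1}\Lip_r(t)\ .
\]
The first supremum is over $\rho>0$ and $A=A^*$ in $\cM_n(\C)\otimes\cM_r(\C)$ with $\nabla A\ne0$.
\end{defi}

In the ergodic case, duality shows that $\Lip_1(t)$ is the supremum of the norm of the differential of $\cP_t^\dagger$. It is thus the Lipschitz constant of $\cP_t^\dagger$ for $d_\cL$. The entropy is geodesically $\lambda$-convex for $g_\cL$ if and only if $\Lip_1(t)\le e^{-\lambda t}$ for all $t$ \cite[Theorem 10.4]{CM20}. The same bound on $\Lip_{\rm cb}$ is the complete gradient estimate introduced, in the tracial case, in \cite{WZ21}.

The logarithmic mean is an operator mean in the sense of Kubo and Ando \cite{KA80}. It is therefore jointly concave, and for positive operators and any linear map $T$,
\begin{equation}\label{transformer}
T^*\mathsf AT\le\mathsf A'\ ,\quad T^*\mathsf BT\le\mathsf B'\qquad\Longrightarrow\qquad
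T^*\Lambda(\mathsf A,\mathsf B)T\le\Lambda(\mathsf A',\mathsf B')\ .
\end{equation}
In particular, $\rho\mapsto\|\bX\|_\rho^2$ is concave, increasing and homogeneous of degree one. The use of \eqref{transformer} to prove gradient estimates is taken from \cite{WZ21,MWZ}.

We call a map $T$ on vector fields \emph{elementary} if, for some $j$ and $k$, $(T\bX)_k=aX_jb$ and all other components of $T\bX$ vanish. Its \emph{size} is $\|a\|\|b\|$. It has \emph{degree} $(p,q)$ if $a\in\cS^p$ and $b\in\cS^q$.

\begin{lm}\label{elem}
Let $\rho,\eta>0$.

\smallskip
\noindent{\it (1)} Let $T$ be elementary with $\|a\|,\|b\|\le1$. If $\alpha\,a^*\rho a\le\eta$ and $\beta\,b\rho b^*\le\eta$ with $\alpha,\beta>0$, then
$\ip{T\bX,\Lambda(\alpha\sL_\rho,\beta\sR_\rho)T\bX}\le C\|\bX\|_\eta^2$.

\smallskip
\noindent{\it (2)} If $\Theta$ is completely positive and $\Theta^\dagger\rho\le\eta$, then $\|\Theta\bX\|_\rho^2\le\|\Theta\one\|\,\|\bX\|_\eta^2$.
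\end{lm}

\begin{proof}
In {\it (1)}, the hypotheses give $\alpha T^*\sL_\rho T\le C\sL_\eta$ and $\beta T^*\sR_\rho T\le C\sR_\eta$. In {\it (2)}, the corresponding bounds follow from the Schwarz inequality $\Theta(X)^*\Theta(X)\le\|\Theta\one\|\,\Theta(X^*X)$, applied to $X_j^*$ and to $X_j$. Now use \eqref{transformer}.
\end{proof}

\subsection{The semigroup for small times}

The next lemma says that a product of $m$ jump operators carries weight $t^m$ in $\cP_t^\dagger$. Comparisons in the completely positive order were used for large times in \cite{GJLL}.

\begin{lm}\label{words}
There are $t_0\in(0,1]$ and $C$ such that, for all $\rho\ge0$:

\smallskip
\noindent{\it (1)} $t^m\,a\rho a^*\le C\|a\|^2\,\cP_t^\dagger\rho$ for all $m\ge0$, $a\in\cS^m$ and $0<t\le t_0$.

\smallskip
\noindent{\it (2)} $\cP_{2t}^\dagger\rho\le C\,\cP_t^\dagger\rho$ for $0<2t\le t_0$.

\smallskip
\noindent{\it (3)} $a\rho a^*\le C\|a\|^2\,\cP_t^\dagger\rho$ for all $a\in\cN$ and $t\ge t_0$.

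\smallskip
\noindent{\it (4)} Let $v$ be a unit vector, $v_t=e^{-tG}v$, and $Q_m$ the orthogonal projection onto $\cS^mv$. Then
$\cP_t^\dagger(vv^*)\le v_tv_t^*+C(tQ_1+t^2Q_2+t^3\one)$ for $0<t\le1$.
\end{lm}

\begin{proof}
For a word $w=(j_1,\dots,j_m)$, write $|w|=m$ and $B_w=B_{j_1}\cdots B_{j_m}$. Let $\Delta_m$ be the simplex $\{s\in\R_+^{m+1}:\sum s_i=1\}$, with volume $1/m!$. The Dyson expansion reads
\[
\cP_t^\dagger\rho=\sum_wt^{|w|}\int_{\Delta_{|w|}}K_w\rho K_w^*\,\dd s\ ,\qquad
K_w=e^{-ts_0G}B_{j_1}e^{-ts_1G}\cdots B_{j_m}e^{-ts_mG}\ .
\]
Let $M_0=\max\{1,\max_j\|B_j\|\}$. Since $G\in\cS^2$, we have
\begin{equation}\label{Kexp}
K_w=B_w+\sum_{k\ge1}t^kK_{w,k}\ ,\qquad K_{w,k}\in\cS^{m+2k}\ ,\qquad\|K_{w,k}\|\le M_0^m\|G\|^k/k!\ .
\end{equation}
For a linear functional $f$ on $\cM_n(\C)$ and $0<\tau\le1$, define
\begin{align*}
q_t(f)&=\sum_wt^{|w|}\int_{\Delta_{|w|}}|f(K_w)|^2\,\dd s\ ,\\
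\nu_\tau(f)&=\max\big\{\tau^{m/2}|f(a)|\ :\ m\ge0,\ a\in\cS^m,\ \|a\|\le1\big\}\ .
\end{align*}
The maximum is attained with $m\le N$. Hence there is a constant $C_0$, independent of $f$ and $\tau$, such that
\begin{equation}\label{C0}
\nu_\tau\le C_0\max_{|w|\le N}\tau^{|w|/2}|f(B_w)|\ .
\end{equation}

By \eqref{Kexp}, $t^{m/2}|f(K_w)|\le M_0^me^{\|G\|}\nu_t$. Summing over words gives $q_t\le C\nu_t^2$ for $t\le1$.

For the reverse bound, choose $M\ge1$ so large that $C_0M_0^N(e^{\|G\|/M}-1)\le1/2$. Put $t_0=1/M$, and let $\tau=Mt\le1$. For $|w|=m\le N$, \eqref{Kexp} gives
\[
\tau^{m/2}|f(K_w-B_w)|\le\sum_{k\ge1}M^{-k}\tau^{(m+2k)/2}|f(K_{w,k})|\le\frac{\nu_\tau}{2C_0}\ .
\]
For some $s\in\Delta_m$ we also have $\tau^m|f(K_w)|^2\le M^mm!\,q_t$. By \eqref{C0}, $\nu_\tau\le C\sqrt{q_t}+\nu_\tau/2$. Since $\nu_t\le\nu_\tau$, we conclude that
\[
C^{-1}\nu_t^2\le q_t\le C\nu_t^2\qquad\text{for }0<t\le t_0\ .
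\]

Now take $f(a)=\ip{y,ax}$ with $x,y\in\C^n\otimes\C^r$, so that $q_t(f)=\ip{y,\cP_t^\dagger(xx^*)y}$. We obtain {\it (1)}, and also {\it (2)} because $\nu_{2t}\le2^{N/2}\nu_t$. For {\it (4)}, take $x=v$. The empty word contributes $v_tv_t^*$. The bound on the other words involves only the terms with $m\ge1$ in $\nu_t$, and these are at most $\max\{t^{1/2}\|Q_1y\|,\,t\|Q_2y\|,\,t^{3/2}\|y\|\}$.

For {\it (3)}, note that all $K_w$ lie in $\cN$. Hence $\cP_{t-t_0}^\dagger$ has a Kraus representation with at most $n^2$ operators $E_i\in\cN$, and $\sum_iE_i^*E_i=\one$. Writing $a=\sum_i(aE_i^*)E_i$ and applying {\it (1)} at time $t_0$ with $m=N$, we find
\[
a\rho a^*\le n^2\sum_i(aE_i^*)E_i\rho E_i^*(aE_i^*)^*\le C\|a\|^2\,\cP_{t_0}^\dagger\cP_{t-t_0}^\dagger\rho\ .\qedhere
\]
\end{proof}

\begin{thm}\label{contraction}
For every QMS on $\cM_n(\C)$ with GNS detailed balance, there is a constant $C$ such that
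\[
e^{-\lambda_1t}\le\Lip_1(t)\le\Lip_{\rm cb}(t)\le Ce^{-\lambda_1t}\qquad\text{for all }t\ge0\ .
\]
In the ergodic case, \eqref{introcontr} holds, and $I(\cP_t^\dagger\rho)\le C^2e^{-2\lambda_1t}I(\rho)$.
\end{thm}

\begin{proof}
For the lower bound, take $\rho=\sigma$ and a self-adjoint $A\neq0$ with $\cL A=-\lambda_1A$.

By \eqref{gen}, $\cL A=\sum_j\gamma_j\big((\partial_{j'}A)V_j-V_j^*\partial_jA\big)$. Taking the commutator with $V_k$, we see that $\nabla\cL=\vec\cL\,\nabla$, where $\vec\cL$ is a finite sum of elementary maps of degrees $(2,0)$, $(1,1)$ and $(0,2)$. Let $c$ be the sum of their sizes. Then $\vec\cL^{\,m}$ is a sum of elementary maps of degrees $(p,q)$ with $p+q=2m$, whose sizes add up to at most $c^m$.

Let $0<t\le t_0$. By Lemma~\ref{words}{\it (1)}, we may apply Lemma~\ref{elem}{\it (1)} to each of these maps, after normalizing it, with $\eta=\cP_t^\dagger\rho$ and $\alpha=\beta=t^{2m}/C$. This gives
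\[
\|\vec\cL^{\,m}\bX\|_\rho\le Cc^mt^{-m}\|\bX\|_{\cP_t^\dagger\rho}\ ,
\]
with $C$ independent of $m$. Therefore
\[
\|\nabla\cP_tA\|_\rho\le\sum_{m\geq0}\frac{t^m}{m!}\|\vec\cL^{\,m}\nabla A\|_\rho\le Ce^c\|\nabla A\|_{\cP_t^\dagger\rho}\ .
\]

Now let $t\ge t_0$. Write the spectral projection of $-\cL$ for the eigenvalue $\mu$ as $\pi_\mu(\cL)$, with $\pi_\mu$ a polynomial. The null space of $\cL$ is annihilated by $\nabla$ \cite[Section 5]{CM17}. Thus
\[
\nabla\cP_tA=\sum_{\mu>0}e^{-\mu t}\,\pi_\mu(\vec\cL)\nabla A\ .
\]
Each $\pi_\mu(\vec\cL)$ is a finite sum of elementary maps with coefficients in $\cN$. Lemma~\ref{words}{\it (3)} and Lemma~\ref{elem}{\it (1)} give the upper bound.

The last assertions hold because $\Lip_1(t)$ bounds the differential of $\cP_t^\dagger$, and $I(\rho)$ is the squared length of $\cL^\dagger\rho$ in $g_\cL$.
\end{proof}

\section{Geodesic convexity in the transport metric}

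The failure of $\nabla$ to commute with $\cL$ is measured by the maps $\cR_k=\partial_k\cL-\cL\partial_k$. We write $\cR A$ for the vector field $(\cR_kA)_k$. Explicitly,
\begin{equation}\label{Rk}
\cR_kA=\sum_j\big([V_k,B_j^*]AB_j+B_j^*A[V_k,B_j]\big)-[V_k,G]A-A[V_k,G]\ .
\end{equation}
Let $\cD$ be the span of the maps $A\mapsto a(\partial_jA)b$ with $a,b\in\cS$ and $j\in\cJ$. Two algebraic conditions will be important:
\begin{align}
&[G,V_k]\in\cS^2\quad\text{for all }k\in\cJ\ ,\tag{A}\label{A}\\
&\cR_k\in\cD\quad\text{for all }k\in\cJ\ .\tag{B}\label{B}
\end{align}
A priori, $[G,V_k]$ lies only in $\cS^3$. Condition \eqref{B} generalizes the relation $[\partial_k,\cL]=-a_k\partial_k$ used in \cite[Section 8]{CM17}.

\subsection{Upper bounds}

For $\eta>0$, put $\hat\eta=\eta+\Phi^\dagger\eta$.

\begin{lm}\label{gronwall}
Fix $t>0$ and $\rho>0$, and let $\eta_u=\cP_u^\dagger\rho$. Suppose that $\kappa\ge0$ is integrable on $(0,t)$, and that
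$\|\cR A\|_{\eta_u}^2\le\kappa(u)\|\nabla A\|_{\hat\eta_u}^2$ for all $A$ and $0<u<t$. Then for all $A$,
\[
\|\nabla\cP_tA\|_\rho^2\le\exp\Big(Ct+4\int_0^t\kappa(u)\,\dd u\Big)\|\nabla A\|_{\cP_t^\dagger\rho}^2\ .
\]
\end{lm}

\begin{proof}
For a linear map $\cK$ that preserves self-adjointness, define
\[
\fB_\cK(\eta,\bX)=\frac{\dd}{\dd\eps}\Big|_{\eps=0}\|\bX\|^2_{\eta+\eps\cK^\dagger\eta}-2\Re\ip{\bX,\cK\bX}_\eta\ .
\]
This expression is linear in $\cK$. The map $\cK=\cL-\Phi/2$ generates a completely positive semigroup with $e^{s\cK}\one\le\one$. Differentiating Lemma~\ref{elem}{\it (2)} for $\Theta=e^{s\cK}$ at $s=0$ shows that $\fB_{\cL-\Phi/2}\ge0$. By concavity in $\eta$, and Lemma~\ref{elem}{\it (2)} for $\Theta=\Phi$,
\[
\fB_\Phi(\eta,\bX)\ge\|\bX\|_{\hat\eta}^2-\|\bX\|_\eta^2-C\|\bX\|_\eta\|\bX\|_{\hat\eta}\ .
\]
Consequently $\fB_\cL(\eta,\bX)\ge\frac14\|\bX\|_{\hat\eta}^2-C\|\bX\|_\eta^2$.

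Now let $\bX=\nabla\cP_sA$, $\eta=\eta_{t-s}$ and $E(s)=\|\bX\|_\eta^2$. Then
\begin{align*}
E'(s)&=-\fB_\cL(\eta,\bX)+2\Re\ip{\bX,\cR\cP_sA}_\eta\\
&\le-\tfrac14\|\bX\|_{\hat\eta}^2+C\|\bX\|_\eta^2+2\sqrt{\kappa(t-s)}\,\|\bX\|_\eta\|\bX\|_{\hat\eta}
\ \le\ \big(C+4\kappa(t-s)\big)E(s)\ .
\end{align*}
Integrate from $0$ to $t$.
\end{proof}

\begin{lm}\label{Rbound}
Under \eqref{B}, the hypothesis of Lemma~\ref{gronwall} holds for all $t$ with $\kappa(u)=C$. Under \eqref{A}, it holds for $t\le t_0/2$ with $\kappa(u)=C\log(e/u)$.
\end{lm}

\begin{proof}
Write $\eta=\eta_u$. Every $a\in\cS$ is a linear combination of $\one$ and the $B_j$, so
\begin{equation}\label{deg1}
a\eta a^*\le C\|a\|^2\hat\eta\qquad\text{for }a\in\cS\ .
\end{equation}
Under \eqref{B}, $\cR A$ is obtained from $\nabla A$ by a finite sum of elementary maps of degree $(1,1)$. Lemma~\ref{elem}{\it (1)} then gives the first assertion.

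Under \eqref{A}, formula \eqref{Rk} has the form $\cR_kA=\sum_ia_iAb_i$ with $a_i,b_i\in\cS^2$. Since $\cR_k\one=0$, we have $\sum_ia_ib_i=0$, and so
\[
\cR_kA=\sum_ia_i[A,b_i]=\sum_i[a_i,A]b_i\ .
\]
Expand the commutators by the Leibniz rule. The first expression obtains $\cR A$ from $\nabla A$ by elementary maps of degree $(3,1)$, and the second by elementary maps of degree $(1,3)$. By Lemma~\ref{words}{\it (1)} and {\it (2)}, for $a\in\cS^3$ with $\|a\|\le1$,
\[
u^3a\eta a^*\le C\cP_{2u}^\dagger\rho\le C\eta\le C\hat\eta\ .
\]
Using this and \eqref{deg1}, apply Lemma~\ref{elem}{\it (1)} to each of the two expressions and add the results:
\[
\big\langle\cR A,\big(\Lambda(u^3\sL_\eta,\sR_\eta)+\Lambda(\sL_\eta,u^3\sR_\eta)\big)\cR A\big\rangle\le C\|\nabla A\|_{\hat\eta}^2\ .
\]
By \eqref{logmean}, multiplying the smaller argument of $\Lambda$ by $\theta\le1$ reduces its value by a factor of at most $2(1+\log(1/\theta))$. Since $\sL_\eta$ and $\sR_\eta$ commute, the left side is at least $\|\cR A\|_\eta^2/(6\log(e/u))$.
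\end{proof}

\subsection{An obstruction to convexity}

\begin{lm}\label{jump}
Let $v,\psi\in\C^n\otimes\C^r$ be unit vectors with $\psi\perp\cS^2v$. Put
\[
c_j=\ip{\psi,[G,V_j]v}\ ,\qquad z=\sum_j\gamma_j\overline{c_j}\,V_jv\ .
\]
If $z\notin\C v$, then $\liminf_{t\to0+}\Lip_r(t)>1$.
\end{lm}

\begin{proof}
Decompose the Hilbert space orthogonally as $\cH_0\oplus\cH_1\oplus\cH_2\oplus\cH_3$, where $\cH_0=\C v$, $\cH_0\oplus\cH_1=\cS v$ and $\cH_0\oplus\cH_1\oplus\cH_2=\cS^2v$. Let $\Pi_i$ be the projection onto $\cH_i$. Then $\psi\in\cH_3$, and $V_j\psi\in\cH_2\oplus\cH_3$ for all $j$. Put $y=-\Pi_1z\ne0$. For a small number $s>0$ to be fixed later, define
\[
A_0=\psi\psi^*\ ,\qquad A_1=\psi y^*+y\psi^*\ ,\qquad A=A_1+\frac st\,A_0\ ,\qquad\rho=vv^*+t^3\one\ .
\]
Write $\ell=\log(1/t)$. The symbols $O$ and $o$ refer to $t\to0$ and may depend on $s$, while $C$ does not depend on $s$.

Since $A_0$ annihilates $\cS^2v$, we have $(\partial_jA_0)v=0$, $(\cL A_0)v=0$ and $(\cL A_0)V_jv=-A_0GV_jv$. We thus find
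\begin{align*}
(\partial_jA_1)v&=b_j\psi\ ,&b_j&=-\ip{y,V_jv}\ ,\\
(\partial_j\cL A_0)v&=\alpha_j\psi\ ,&\alpha_j&=\ip{\psi,GV_jv}\ ,\\
-(\partial_jA_0)Gv&=\beta_j\psi\ ,&\beta_j&=\ip{\psi,V_jGv}\ .
\end{align*}
Note that $\alpha_j-\beta_j=c_j$, and
\begin{equation}\label{cross}
\sum_j\gamma_j\overline{c_j}\,b_j=-\ip{y,z}=\|y\|^2>0\ .
\end{equation}

\emph{Lower bound on the numerator.} We have $\ip{\psi,(\partial_j\cP_tA)v}=b_j+s\alpha_j+O(t)$. In $\|\cdot\|_\rho^2$, this matrix entry has weight
\[
\Lambda\big(\gamma_j^{-1}t^3,\gamma_j(1+t^3)\big)=\frac{\gamma_j+o(1)}{3\ell}\ .
\]
For self-adjoint $A'$ we have $(\partial_jA')^*=-\partial_{j'}A'$, so the transposed entry of component $j'$ contributes the same amount. Discarding all other entries,
\begin{equation}\label{num}
\frac{3\ell}2\,\|\nabla\cP_tA\|_\rho^2\ge\sum_j\gamma_j|b_j+s\alpha_j|^2+o(1)\ .
\end{equation}

\emph{Upper bound on the denominator.} Choose unitaries $U=\one+O(t)$ with $Uv=v_t/\|v_t\|$, where $v_t=e^{-tG}v$. We have $\|v_t\|\le1$ and $Q_m\le2UQ_mU^*+Ct^2\one$. Hence Lemma~\ref{words}{\it (4)} gives
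\[
\cP_t^\dagger\rho\le U\eta U^*\ ,\qquad\eta=(1+Ct)\Pi_0+C(t\Pi_1+t^2\Pi_2+t^3\Pi_3)\ .
\]
By monotonicity, $\|\nabla A\|_{\cP_t^\dagger\rho}\le\|\bX\|_\eta$, where $X_j=U^*(\partial_jA)U$. We estimate $\|\bX\|_\eta^2$ block by block.

Since $(\partial_jA_0)v=0$, we have $X_jv=(b_j+s\beta_j)\psi+O(t)$. Together with $X_j^*=-X_{j'}$, this shows that the blocks involving $\cH_0$ contribute
\[
\frac2{3\ell}\Big(\sum_j\gamma_j|b_j+s\beta_j|^2+o(1)\Big)\ .
\]
For the other blocks, note that $X_j=(s/t)\partial_jA_0+O(1)$, and that only the blocks $(2,3)$, $(3,2)$ and $(3,3)$ of $\partial_jA_0$ can be non-zero. The blocks $(2,3)$ and $(3,2)$ have weight at most $Ct^2/\ell$ by \eqref{logmean}, so they contribute at most $(Cs^2+o(1))/\ell$. The block $(3,3)$ has weight $O(t^3)$ and contributes $O(t)$. Each remaining block has norm $O(1)$ and weight $O(t)$. Thus
\begin{equation}\label{den}
\frac{3\ell}2\,\|\nabla A\|_{\cP_t^\dagger\rho}^2\le\sum_j\gamma_j|b_j+s\beta_j|^2+Cs^2+o(1)\ .
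\end{equation}

By \eqref{cross}, the limit of the right side of \eqref{num} exceeds that of \eqref{den} by at least $2s\|y\|^2-Cs^2$. This is positive for small $s>0$.
\end{proof}

We collect these results in a theorem.

\begin{thm}\label{dichotomy}
Let $\cP_t$ be a QMS on $\cM_n(\C)$ with GNS detailed balance.

\smallskip
\noindent{\it (1)} If \eqref{B} holds, then $\Lip_{\rm cb}(t)\le e^{Ct}$ for all $t\ge0$. In the ergodic case, the entropy is geodesically semiconvex for $g_\cL$.

\smallskip
\noindent{\it (2)} If \eqref{A} holds, then $\Lip_{\rm cb}(t)\le e^{Ct\log(e/t)}$ for $0<t\le t_0/2$.

\smallskip
\noindent{\it (3)} If \eqref{A} fails, then $\liminf_{t\to0+}\Lip_n(t)>1$. In particular, no bound of the form $\Lip_{\rm cb}(t)\le e^{-\lambda t}$ holds.

\smallskip
\noindent Thus $\lim_{t\to0+}\Lip_{\rm cb}(t)=1$ if and only if \eqref{A} holds.
\end{thm}

\begin{proof}
Parts {\it (1)} and {\it (2)} follow from Lemmas~\ref{gronwall} and~\ref{Rbound}. For {\it (3)}, let $v\in\C^n\otimes\C^n$ be maximally entangled, so that $a\mapsto av$ is injective on $\cM_n(\C)$. If $[G,V_k]\notin\cS^2$, there is a unit vector $\psi\perp\cS^2v$ with $c_k\ne0$. The vectors $v$ and $V_jv$, $j\in\cJ$, are linearly independent, so $z\notin\C v$ and Lemma~\ref{jump} applies. The last assertion also uses the lower bound in Theorem~\ref{contraction}.
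\end{proof}

\section{Examples}

\subsection{Semigroups for which the entropy is semiconvex}

Write $a\otimes b$ for the map $A\mapsto aAb$. Modulo $\cD$, we have $aV\otimes b\equiv a\otimes Vb$ for all $a,b,V\in\cS$. Applying this rule to \eqref{Rk} gives
\begin{equation}\label{Rmod}
\cR_k\equiv2V_k\otimes G-2G\otimes V_k-[V_k,G]\otimes\one-\one\otimes[V_k,G]\ .
\end{equation}
We use \eqref{Rmod} to verify \eqref{B} in three cases.

First, suppose that $G\in\cS$. Then $V_k\otimes G\equiv V_kG\otimes\one\equiv\one\otimes V_kG$, and likewise for $G\otimes V_k$, so \eqref{B} holds. This covers all generators whose jump operators are multiples of unitaries, and all generators with $\cS=\cM_n(\C)$.

Second, suppose that the $V_j$ are multiples of the matrix units $E_{xy}$, where $(x,y)$ runs over the oriented edges of a connected graph on $\{1,\dots,n\}$. Then $G=\sum_xg_xE_{xx}$ is diagonal. If $w\ne y$ and $w'$ is a neighbor of $w$, then
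\[
E_{xy}\otimes E_{ww}\equiv E_{xy}E_{ww'}\otimes E_{w'w}=0\ .
\]
Hence $E_{xy}\otimes G\equiv g_yE_{xy}\otimes\one$, and similarly $G\otimes E_{xy}\equiv g_xE_{xy}\otimes\one$. Since $[E_{xy},G]=(g_y-g_x)E_{xy}$, the right side of \eqref{Rmod} lies in $\cD$. Restriction to diagonal matrices recovers Mielke's theorem \cite{Mi13}.

Third, let $n=2$. If $\sigma$ is the normalized trace, then $G=\frac12\sum_j(V_j^*V_j+V_jV_j^*)$ is a scalar. Otherwise, in an eigenbasis of $\sigma$, each $V_j$ is diagonal or a multiple of $E_{12}$ or $E_{21}$, and $G$ is diagonal. If some $V_j$ is diagonal, then $G\in\cS$; if none is, we are in the second case. So every qubit semigroup with GNS detailed balance satisfies \eqref{B}.

\subsection{Semigroups for which it is not}

We now consider generators
\begin{equation}\label{tracial}
\cL A=-\sum_{j=1}^d[V_j,[V_j,A]]\ ,\qquad V_j=V_j^*\ .
\end{equation}
For these, $\sigma$ is the normalized trace, $\gamma_j=1$ and $G=\sum_jV_j^2$. Adding a scalar to $V_j$ changes neither $\cL$ nor $\nabla$. The semigroup is ergodic exactly when the $V_j$ generate $\cM_n(\C)$.

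\begin{thm}\label{generic}
In each of the following cases, \eqref{tracial} generates an ergodic QMS with $\liminf_{t\to0+}\Lip_1(t)>1$. In particular, the entropy is not geodesically $\lambda$-convex for $g_\cL$ for any $\lambda\in\R$.

\smallskip
\noindent{\it (1)} $n=4$, $d=2$, and
\[
V_1=\begin{pmatrix}0&1&0&0\\1&0&0&0\\0&0&0&0\\0&0&0&0\end{pmatrix}\ ,\qquad
V_2=\begin{pmatrix}0&0&0&0\\0&0&1&0\\0&1&0&1\\0&0&1&0\end{pmatrix}\ .
\]

\noindent{\it (2)} $d\ge2$, $n>d^2$, and $(V_1,\dots,V_d)$ lies outside a certain set of Lebesgue measure zero.
\end{thm}

\begin{proof}
In case {\it (1)}, we have $V_1^2V_2^2V_1^2=E_{22}$. Multiplying on the right by $V_1$ and by powers of $V_2$, we obtain all of the $E_{2k}$, so the semigroup is ergodic. Take $v=e_1$ and $\psi=e_4$. Then $\cS^2v$ is spanned by $e_1,e_2,e_3$. We compute $c_1=1$, $c_2=0$ and $z=e_2$, and Lemma~\ref{jump} applies.

In case {\it (2)}, Lebesgue measure is unitarily invariant, and the eigenvalues of $V_d$ have an absolutely continuous distribution. It therefore suffices to treat almost every tuple in the real vector space of those with $V_d$ diagonal. Almost every such tuple generates $\cM_n(\C)$, because $V_d$ has simple spectrum and $V_1$ has no zero entry. Let $v=e_1$, and consider the $d^2+1$ vectors
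\begin{equation}\label{vectors}
v\ ,\qquad V_iv\ ,\qquad V_jV_iv\quad(i<d,\ j\le d)\ ,\qquad[G,V_1]v\ .
\end{equation}
Since $V_dv\in\C v$, the first $d^2$ of them span $\cS^2v$. If all of them are linearly independent, we can choose $\psi\perp\cS^2v$ with $c_1\ne0$. Then $z\notin\C v$, and Lemma~\ref{jump} applies.

Linear dependence of \eqref{vectors} is a polynomial condition, so we need only one tuple for which it fails. Take orthonormal vectors $v$, $f_i$, $f_{ji}$ and $f$, where $i<d$ and $j\le d$, and regard them as the vertices of a graph. Let $V_j$ be the adjacency matrix of the following edges: $\{f_i,f_{ji}\}$ for all $i<d$; $\{v,f_j\}$ if $j<d$; and $\{f_{21},f\}$ if $j=2$. Then
\[
V_iv=f_i\ ,\qquad V_jV_iv=f_{ji}+\delta_{ij}v\ ,\qquad\ip{f,[G,V_1]v}=1\ ,
\]
so the vectors \eqref{vectors} are independent. As $V_dv=0$, a unitary change of basis that fixes $v$ makes $V_d$ diagonal.
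\end{proof}

\begin{remark}
Let $V_1=J_x$ and $V_2=J_y$ in an irreducible representation of $SU(2)$ of spin at least $1$. Then $[G,J_x]=-i(J_yJ_z+J_zJ_y)$ is odd under conjugation by $e^{i\pi J_z}$, and the odd part of $\cS^2$ is spanned by $J_x$ and $J_y$. In the eigenbasis of $J_z$, the $(m+1,m)$ entry of $J_yJ_z+J_zJ_y$ is $2m+1$ times that of $J_y$, whereas for any combination of $J_x$ and $J_y$ this ratio does not depend on $m$. Hence \eqref{A} fails, and Theorem~\ref{dichotomy}{\it (3)} applies already on $\cM_3(\C)$.
\end{remark}

For all of the examples in this subsection, Theorem~\ref{contraction} still gives contraction at the rate of the spectral gap, and Theorem~\ref{main} provides a gradient flow metric $g\ge g_\cL$, equal to $g_\cL$ near $\sigma$, in which the entropy is semiconvex.

\begin{thebibliography}{99}

\bibitem{BE85} D.~Bakry and M.~\'Emery, Diffusions hypercontractives, \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985.

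\bibitem{BCF} T.~B\'arta, R.~Chill and E.~Fa\v{s}angov\'a, Every ordinary differential equation with a strict Lyapunov function is a gradient system, \emph{Monatsh. Math.} \textbf{166} (2012).

\bibitem{BM} M.~Brooks and J.~Maas, Characterisation of gradient flows for a given functional, \emph{Calc. Var. Partial Differential Equations} \textbf{63} (2024); arXiv:2209.11149.

\bibitem{CDP} P.~Caputo, P.~Dai Pra and G.~Posta, Convex entropy decay via the Bochner--Bakry--Emery approach, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45} (2009).

\bibitem{CM17} E.~A.~Carlen and J.~Maas, Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance, \emph{J. Funct. Anal.} \textbf{273} (2017), 1810--1869; arXiv:1609.01254.

\bibitem{CM20} E.~A.~Carlen and J.~Maas, Non-commutative calculus, optimal transport and functional inequalities in dissipative quantum systems, \emph{J. Stat. Phys.} \textbf{178} (2020); arXiv:1811.04572.

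\bibitem{CE79} E.~Christensen and D.~E.~Evans, Cohomology of operator algebras and quantum dynamical semigroups, \emph{J. London Math. Soc.} \textbf{20} (1979).

\bibitem{DR20} N.~Datta and C.~Rouz\'e, Relating relative entropy, optimal transport and Fisher information: a quantum HWI inequality, \emph{Ann. Henri Poincar\'e} \textbf{21} (2020).

\bibitem{DM05} B.~K.~Driver and T.~Melcher, Hypoelliptic heat kernel inequalities on the Heisenberg group, \emph{J. Funct. Anal.} \textbf{221} (2005).

\bibitem{GG26} L.~Gao and J.~Guo, Relative entropy decay via BKM coercivity for quantum Markov semigroups, arXiv:2609.15902.

\bibitem{GJLL} L.~Gao, M.~Junge, N.~LaRacuente and H.~Li, Complete positivity order and relative entropy decay, \emph{Forum Math. Sigma} \textbf{13} (2025).

\bibitem{GR22} L.~Gao and C.~Rouz\'e, Complete entropic inequalities for quantum Markov chains, \emph{Arch. Ration. Mech. Anal.} \textbf{245} (2022), 183--238.

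\bibitem{JWW} C.~Jiang, J.~Wan and J.~Wu, Intertwining properties for bimodule quantum Markov semigroups, arXiv:2606.04383.

\bibitem{Ju09} N.~Juillet, Geometric inequalities and generalized Ricci bounds in the Heisenberg group, \emph{Int. Math. Res. Not.} (2009).

\bibitem{KA80} F.~Kubo and T.~Ando, Means of positive linear operators, \emph{Math. Ann.} \textbf{246} (1980).

\bibitem{Ku10} K.~Kuwada, Duality on gradient estimates and Wasserstein controls, \emph{J. Funct. Anal.} \textbf{258} (2010).

\bibitem{LJL} H.~Li, M.~Junge and N.~LaRacuente, Graph H\"ormander systems, arXiv:2006.14578.

\bibitem{Mi13} A.~Mielke, Geodesic convexity of the relative entropy in reversible Markov chains, \emph{Calc. Var. Partial Differential Equations} \textbf{48} (2013).

\bibitem{MM17} M.~Mittnenzweig and A.~Mielke, An entropic gradient structure for Lindblad equations and couplings of quantum systems to macroscopic models, \emph{J. Stat. Phys.} \textbf{167} (2017).

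\bibitem{MWZ} F.~M\"unch, M.~Wirth and H.~Zhang, Intertwining curvature bounds for graphs and quantum Markov semigroups, arXiv:2401.05179.

\bibitem{Sp78} H.~Spohn, Entropy production for quantum dynamical semigroups, \emph{J. Math. Phys.} \textbf{19} (1978).

\bibitem{WZ21} M.~Wirth and H.~Zhang, Complete gradient estimates of quantum Markov semigroups, \emph{Comm. Math. Phys.} \textbf{387} (2021); arXiv:2007.13506.

\end{thebibliography}

\end{document}
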